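\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,lmodern,enumitem,hyperref}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[part]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Rea}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pinf}{\mathcal P_\infty}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\zero}{\mathbf 0}
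\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\setsep}{;\,}
\newcommand{\iso}[1]{\langle #1\rangle_{\equiv}}
\newcommand{\Diag}{\mathop{\bigtriangleup}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}

\title[Isometry classes of $C(K)$ spaces: a short proof]{A Short Proof of the Exact Borel Complexity of Isometry Classes of $C(K)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H05, 46B04 (primary), 46B25, 03E15 (secondary)}
\keywords{isometry class, Borel complexity, $\cC(K)$ space, extreme point, Cantor--Bendixson derivative}

\begin{document}

\begin{abstract}
C\'uth, Dole\v zal, Kurka and Rondo\v s recently computed the Borel complexity of the isometry class of $\cC(K)$, where $K$ is an infinite countable compactum or the Cantor set. We give a short and elementary proof of their theorem. The upper bounds come from the lower semicontinuity of the weak$^*$ closure of the extreme points of the dual ball. All the lower bounds use one family of norms, built from the functions $r\mapsto|r-t|$.

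The argument also shows that being isometric to some $\cC(K)$ space is a $\bPi^0_3$ property, which answers a question of the same authors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A basic question about a separable Banach space is how difficult it is to recognize it from its norm. Descriptive set theory gives this question an exact meaning: norms form a Polish space, and one asks where the set of norms producing the given space lies in the Borel hierarchy. For $\cC(K)$ with $K$ an infinite countable compactum or the Cantor set, the answer was found by C\'uth, Dole\v zal, Kurka and Rondo\v s \cite{CDKR}. The purpose of this note is to prove their theorem by a simpler argument.

The usual coding of separable Banach spaces, due to Bossard \cite{Bossard}, has a Borel structure but no canonical topology. Exact Borel classes are therefore measured in the following coding from \cite{CDDK1}.

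\begin{definition*}
Let $V$ consist of the vectors in $c_{00}$ with rational coordinates. The Polish space $\cB$ is the set of all norms on $c_{00}$, with the topology of pointwise convergence on $V$. The completion of $(c_{00},\mu)$ is denoted by $X_\mu$. The \emph{isometry class} of a Banach space $X$ is $\iso{X}:=\{\mu\in\cB\setsep X_\mu\equiv X\}$, where $\equiv$ stands for linear isometry.
\end{definition*}

For example, $\iso{\ell_2}$ is closed and $\iso{c_0}$ is $\bPi^0_3$-complete \cite{CDDK2}. We abbreviate $\cC([0,\gamma])$ to $\cC(\gamma)$, and $D_2(\bGamma)$ consists of the sets $B\setminus C$ with $B,C\in\bGamma$. The main theorem of \cite{CDKR} reads as follows.

\begin{thmx}[C\'uth, Dole\v zal, Kurka, Rondo\v s]\label{thm:A}
Let $1\le\alpha<\omega_1$, and write $\alpha=\beta+n$ with $\beta$ zero or a limit ordinal and $n$ finite. Then
\begin{itemize}
\item $\iso{\cC(\omega^\alpha)}$ is $\bPi^0_{\beta+2n+1}$-complete;
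\item $\iso{\cC(\omega^\alpha\cdot k)}$ is $D_2(\bPi^0_{\beta+2n+1})$-complete for each integer $k\ge2$;
\item $\iso{\cC(2^\Nat)}$ is $\bPi^0_3$-complete.
\end{itemize}
\end{thmx}

As in \cite{CDKR}, we prove this both for $\cB$ and for the larger space of seminorms $\Pinf$; see Theorem~\ref{thm:main}.

The original proof, which is the only one known to us, reaches the upper bounds through the theory of $L_1$-preduals and a computation of Szlenk derivatives. It also needs earlier complexity estimates for $L_1$-preduals, for the Szlenk derivative and for the Daugavet property. Its lower bounds in $\cB$ rest on three separate constructions: a recursion over dyadic points for the Cantor set, a modification of the reductions of Cenzer and Mauldin \cite{CM82,CM83} followed by a change of topology for infinite $\alpha$, and a construction with Boolean algebras for finite $\alpha$. We replace these tools by three observations.

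\begin{enumerate}[label=(\arabic*)]
\item Let $Z_\mu$ be the weak$^*$ closure of the extreme points of $B_{X_\mu^*}$, viewed in $\Rea^\Nat$. For closed $F\subseteq\Rea^\Nat$, the condition $Z_\mu\subseteq F$ is closed in $\mu$ (Lemma~\ref{lem:lsc}). The set $Z_\mu$ tells whether $X_\mu$ is a $\cC(K)$ space, and in that case it consists of two copies of $K$. All the upper bounds then follow by counting quantifiers.
\item If $t_1,t_2,\ldots$ are distinct points of $[0,1]$ that include $0$ and $1$, then
\[
\mu(v):=\max_{0\le r\le1}\Big|\sum_n v_n\,|r-t_n|\Big|
\]
is a norm and $X_\mu\equiv\cC(K)$, where $K$ is the closure of the sequence (Proposition~\ref{prop:norm}). This makes every lower bound, in either coding, a question about subsets of $[0,1]$.
\item A diagonal intersection of trees gives a short direct treatment of limit ordinals (Lemmas~\ref{lem:large} and~\ref{lem:rough}).
\end{enumerate}

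No result of \cite{CDKR,CM82,CM83} is assumed. The first observation also shows that the class of all separable $\cC(K)$ spaces is Borel (Theorem~\ref{thm:classes}), which answers the question at the end of \cite{CDKR}.

Several ideas are borrowed. Part (i$_\alpha$) of Proposition~\ref{prop:count} is essentially the theorem of Cenzer and Mauldin, and the plan of intersecting with a fixed compactum at a limit stage is theirs. The successor step follows the same pattern as in \cite{CM83,CDKR}: one splits a Borel set into disjoint pieces and forms a one-point compactification. From \cite{CDKR} we also take the device of counting a set twice to obtain $D_2$-hardness, and the idea of testing $\cC(2^\Nat)$ against compacta that contain a continuum. Lemma~\ref{lem:lsc} is a variant of an old principle on limits of extreme points, cf.\ \cite{Jerison}, and Proposition~\ref{prop:norm} rests on Schauder's piecewise linear interpolation. There are related results in computable structure theory. The clopen algebra of a Stone space $K$ is recovered from a presentation of $\cC(K)$ in \cite{BHM}, and the same complexity classes occur for ordinals viewed as linear orders, by the work of Ash; see \cite[Proposition~19]{AR}.

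The second main result of \cite{CDKR} concerns the set
\[
J(X):=\big\{a\in S_X\setsep \max\{\|a+y\|,\|a-y\|\}=2\text{ for all }y\in S_X\big\}.
\]
We do not need it for Theorem~\ref{thm:A}, but it too has a short proof, which we include.

\begin{thmx}[C\'uth, Dole\v zal, Kurka, Rondo\v s]\label{thm:B}
A real $L_1$-predual $X$ is isometric to $\cC(K)$ for some zero-dimensional compact space $K$ if and only if $\overline{\aco}\,J(X)=B_X$.
\end{thmx}

The note has two parts. Part~\ref{part1} contains the facts about Banach spaces, including Theorem~\ref{thm:B}. Part~\ref{part2} contains the descriptive set theory and the proof of Theorem~\ref{thm:A}.

\subsection*{Notation}
Banach spaces are real and nonzero, dual balls carry the weak$^*$ topology, and $\aco$ is the absolutely convex hull. Compact spaces are Hausdorff. We put $\Nat=\{1,2,\ldots\}$, and ``almost all'' means all but finitely many. For a compact space $K$, let $D(K)$ be the set of its accumulation points, $D^0(K):=K$, and $D^\alpha(K):=\bigcap_{\gamma<\alpha}D(D^\gamma(K))$ for $\alpha\ge1$.

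Besides the Hahn--Banach, Stone--Weierstrass and Baire theorems, the proof of Theorem~\ref{thm:A} uses the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:KM} (Krein--Milman, Milman) A closed subset of $B_{X^*}$ has closed convex hull $B_{X^*}$ if and only if it contains $\ext B_{X^*}$.
\item\label{F:AK} (Arens--Kelley, Banach--Stone) The extreme points of $B_{\cC(K)^*}$ are $\pm\delta_t$, $t\in K$. Moreover, $\cC(K)\equiv\cC(L)$ if and only if $K$ and $L$ are homeomorphic.
\item\label{F:MS} (Mazurkiewicz--Sierpi\'nski) For $1\le\alpha<\omega_1$ and $k\in\Nat$, a compact metrizable space $K$ is homeomorphic to $[0,\omega^\alpha\cdot k]$ if and only if $|D^\alpha(K)|=k$.
\item\label{F:Br} (Brouwer) A nonempty compact metrizable space is homeomorphic to $2^\Nat$ if and only if it is zero-dimensional and has no isolated point.
\item\label{F:P3} (\cite[Section~23.A]{Kechris}) The set $P_3$ of those $y\in2^{\Nat\times\Nat}$ in which every row $y(i,\cdot)$ has only finitely many ones is $\bPi^0_3$-complete.
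\end{enumerate}

\part{Characterization of \texorpdfstring{$\cC(K)$}{C(K)} spaces by extreme functionals}\label{part1}

In Section~\ref{sec:Z} we describe $\cC(K)$ spaces as spaces of odd functions. Descriptions of this kind are classical, see \cite{AK} and \cite[Chapter~3]{Lacey}, and we only put one into the form needed later. Section~\ref{sec:B} proves Theorem~\ref{thm:B} and is not used in Part~\ref{part2}.

For a Banach space $X$, let $Z(X)$ be the weak$^*$ closure of $\ext B_{X^*}$. This is a symmetric compact set. Each $x\in X$ defines an odd continuous function $\hat x$ on $Z(X)$ by $\hat x(f):=f(x)$.

\section{Conditions guaranteeing that \texorpdfstring{$X$}{X} is a \texorpdfstring{$\cC(K)$}{C(K)} space}\label{sec:Z}

\begin{lemma}\label{lem:milman}
A closed set $F\subseteq B_{X^*}$ contains $Z(X)$ if and only if $\max_{f\in F}f(x)=\|x\|$ for all $x\in X$, or equivalently for all $x$ in a dense subset of $X$.
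\end{lemma}
\begin{proof}
Both sides of the equality are $1$-Lipschitz in $x$, so a dense set suffices. By the Hahn--Banach theorem, the equality holds for all $x$ exactly when the closed convex hull of $F$ is $B_{X^*}$. Now apply \ref{F:KM}.
\end{proof}

In particular, $x\mapsto\hat x$ is a linear isometry of $X$ into $\cC(Z(X))$.

\begin{prop}\label{prop:CK}
A Banach space $X$ is isometric to a $\cC(K)$ space if and only if
\begin{enumerate}[label=(\alph*)]
\item\label{it:odd} every odd continuous function on $Z(X)$ equals $\hat x$ for some $x\in X$, and
\item\label{it:unit} there is $u\in X$ such that $\hat u$ has no zero on $Z(X)$.
\end{enumerate}
If $X\equiv\cC(K)$, then $Z(X)$ is homeomorphic to $K\times\{-1,1\}$.
\end{prop}
\begin{proof}
Let $X=\cC(K)$. By \ref{F:AK} and compactness, $(t,\varepsilon)\mapsto\varepsilon\delta_t$ is a homeomorphism of $K\times\{-1,1\}$ onto $Z(X)$. An odd continuous function $g$ equals $\hat x$ for $x(t):=g(\delta_t)$, and $u=1$ satisfies \ref{it:unit}.

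Conversely, assume \ref{it:odd} and \ref{it:unit}, and put $K:=\{f\in Z(X)\setsep f(u)>0\}$. Then $Z(X)$ is the disjoint union of the clopen sets $K$ and $-K$. Hence restriction to $K$ maps the space of odd continuous functions isometrically onto $\cC(K)$.
\end{proof}

If $X$ is separable, then $Z(X)$ is metrizable. So \ref{F:MS} and \ref{F:Br} give the following.

\begin{cor}\label{cor:char}
Let $X$ be a separable space isometric to a $\cC(K)$ space, $1\le\alpha<\omega_1$ and $k\in\Nat$. Then $X\equiv\cC(\omega^\alpha\cdot k)$ if and only if $|D^\alpha(Z(X))|=2k$. Also, $X\equiv\cC(2^\Nat)$ if and only if $Z(X)$ is zero-dimensional and has no isolated point.
\end{cor}

\section{Spaces \texorpdfstring{$\cC(K)$}{C(K)}, \texorpdfstring{$K$}{K} zero-dimensional, among \texorpdfstring{$L_1$}{L1}-preduals}\label{sec:B}

Here we use a theorem of Lindenstrauss: a real $L_1$-predual $X$ is isometric to a $\cC(K)$ space provided that $\ext B_{X^*}$ is weak$^*$ closed and $\ext B_X\ne\emptyset$ (see \cite[Theorem~6.6]{L64} and \cite[p.~337]{LW69}). The elements of $J(X)$ are the \emph{spear vectors} of \cite{KMMP}, and their description \eqref{eq:spear} below is known from that work.

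\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first check that
\begin{equation}\label{eq:spear}
J(X)=\{a\in X\setsep |\hat a|=1\text{ on }Z(X)\}.
\end{equation}
Let $a\in J(X)$ and $y\in S_X$. One of the vectors $y\pm a$ has norm $2$, and a functional $f$ norming it satisfies $f(y)=1=|f(a)|$. By Lemma~\ref{lem:milman}, the closed set $\{f\in B_{X^*}\setsep|f(a)|=1\}$ contains $Z(X)$. For the other inclusion, evaluate $a\pm y$ at a point of $Z(X)$ that norms $y$.

Suppose that $\overline{\aco}\,J(X)=B_X$. If $f\in Z(X)$ and $f\pm g\in B_{X^*}$, then $g$ vanishes on $J(X)$ by \eqref{eq:spear}, so $g=0$. Thus $\ext B_{X^*}=Z(X)$ is closed. Likewise, if $a\in J(X)$ and $a\pm x\in B_X$, then $\hat x=0$, so $a\in\ext B_X$. Hence $X\equiv\cC(K)$ for some $K$. By \eqref{eq:spear}, $J(\cC(K))$ is the set of continuous functions with values in $\{-1,1\}$. They span a dense subspace, so they separate points and $K$ is zero-dimensional.

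Conversely, if $K$ is zero-dimensional, the functions with finite range are dense in $B_{\cC(K)}$. Each of them is a convex combination of $\{-1,1\}$-valued continuous functions, because a cube is the convex hull of its vertices.
\end{proof}

\part{Borel complexities of isometry and homeomorphism classes}\label{part2}

We begin with the second coding from \cite{CDDK1} and the full statements.

\begin{definition}
For a seminorm $\mu$ on $c_{00}$, let $X_\mu$ be the completion of $c_{00}/\ker\mu$. The Polish space $\Pinf$ consists of the seminorms with $\dim X_\mu=\infty$, with the topology of pointwise convergence on $V$. For $\cN\in\{\Pinf,\cB\}$, the \emph{isometry class of $X$ in $\cN$} is $\{\mu\in\cN\setsep X_\mu\equiv X\}$.
\end{definition}

We write $2\alpha$ for the ordinal product $2\cdot\alpha$. Thus $2(\beta+n)=\beta+2n$ when $\beta$ is zero or a limit ordinal and $n$ is finite. Put
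\[
\bGamma_{\alpha,1}:=\bPi^0_{2\alpha+1},\qquad \bGamma_{\alpha,k}:=D_2(\bPi^0_{2\alpha+1})\quad\text{for }k\ge2.
\]
Theorem~\ref{thm:A} is the case $\cN=\cB$ of the next result.

\begin{thm}[\cite{CDKR}]\label{thm:main}
Let $\cN\in\{\Pinf,\cB\}$, $1\le\alpha<\omega_1$ and $k\in\Nat$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:ordinal} The set $\{\mu\in\cN\setsep X_\mu\equiv\cC(\omega^\alpha\cdot k)\}$ is $\bGamma_{\alpha,k}$-complete.
\item\label{it:cantor} The set $\{\mu\in\cN\setsep X_\mu\equiv\cC(2^\Nat)\}$ is $\bPi^0_3$-complete.
\end{enumerate}
\end{thm}

The proof yields three more statements. The first answers the question mentioned in the Introduction, and the other two are from \cite{CDKR}. By $\cK(M)$ we denote the space of compact subsets of $M$ with the Vietoris topology.

\begin{thm}\label{thm:classes}
Let $\cN$, $\alpha$ and $k$ be as above.
\begin{enumerate}[label=(\roman*)]
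\item\label{it:all} The set of $\mu\in\cN$ such that $X_\mu\equiv\cC(K)$ for some compact $K$ is $\bPi^0_3$.
\item\label{it:zerodim} The set of $\mu\in\cN$ such that $X_\mu\equiv\cC(K)$ for some zero-dimensional compact $K$ is $\bPi^0_3$-complete.
\item\label{it:homeo} If $M$ is an uncountable compact metric space, then the set of $K\in\cK(M)$ homeomorphic to $[0,\omega^\alpha\cdot k]$ is $\bGamma_{\alpha,k}$-complete.
\end{enumerate}
\end{thm}

Since $\cB$ is a subspace of $\Pinf$, it is enough to prove upper bounds in $\Pinf$ and lower bounds in $\cB$. The upper bounds are in Section~\ref{sec:upper}. Section~\ref{sec:cantor} constructs the norms and settles the Cantor set. Section~\ref{sec:trees} constructs the countable compacta, and Section~\ref{sec:proof} completes the proofs.

\subsection*{Borel classes and reductions}
A subset $B$ of a Polish space is \emph{$\bGamma$-hard} if every $\bGamma$ subset of a zero-dimensional Polish space is the preimage of $B$ under a continuous map. It is \emph{$\bGamma$-complete} if it also belongs to $\bGamma$. We let $\bSigma^0_0=\bPi^0_0$ be the class of clopen sets. In a zero-dimensional Polish space, every $\bSigma^0_\eta$ set with $\eta\ge1$ is then an increasing union of a sequence of sets from $\bigcup_{\xi<\eta}\bPi^0_\xi$. It is well known that a disjoint union can be used instead.

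\begin{lemma}\label{lem:disjoint}
Let $Y$ be a zero-dimensional Polish space and $1\le\eta<\omega_1$. Every $A\in\bSigma^0_\eta(Y)$ has a countable partition into sets from $\bigcup_{\xi<\eta}\bPi^0_\xi(Y)$.
\end{lemma}
\begin{proof}
We use induction on $\eta$. Write $A=\bigcup_nB_n$ with $\emptyset=B_1\subseteq B_2\subseteq\cdots$, $B_n\in\bPi^0_{\xi_n}$ and $\xi_n<\eta$. The set $Y\setminus B_n$ is clopen or, by induction, has a countable partition into sets from $\bigcup_{\xi<\xi_n}\bPi^0_\xi$. Intersecting with $B_{n+1}$ gives a partition of $B_{n+1}\setminus B_n$ of the required kind.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $(e_n)$ be the canonical basis of $c_{00}$. For $f\in\Rea^\Nat$ and $v\in c_{00}$ put $f(v):=\sum_nf_nv_n$. Given $\mu\in\Pinf$, the map $f\mapsto(f(e_n))_n$ is an affine homeomorphism of $B_{X_\mu^*}$ onto
\[
Q_\mu:=\{f\in\Rea^\Nat\setsep|f(v)|\le\mu(v)\text{ for all }v\in V\}.
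\]
Let $Z_\mu\subseteq Q_\mu$ be the image of $Z(X_\mu)$. All our upper bounds rest on the next lemma.

\begin{lemma}\label{lem:lsc}
For every closed $F\subseteq\Rea^\Nat$, the set $\{\mu\in\Pinf\setsep Z_\mu\subseteq F\}$ is closed.
\end{lemma}
\begin{proof}
Let $\mu_j\to\mu$ with $Z_{\mu_j}\subseteq F$, and let $v\in V$. Choose $f_j\in Z_{\mu_j}$ with $f_j(v)=\mu_j(v)$. For each $n$ the numbers $|f_j(e_n)|\le\mu_j(e_n)$ are bounded in $j$, so a subsequence of $(f_j)$ converges in $\Rea^\Nat$. Its limit $f$ lies in $F\cap Q_\mu$ and satisfies $f(v)=\mu(v)$. As $v$ was arbitrary, Lemma~\ref{lem:milman} gives $Z_\mu\subseteq F\cap Q_\mu$.
\end{proof}

\begin{prop}\label{prop:Pi3}
The following subsets of $\Pinf$ are $\bPi^0_3$:
\[
\cA:=\{\mu\setsep X_\mu\text{ is isometric to a }\cC(K)\text{ space}\},\qquad
\cA_0:=\{\mu\setsep Z_\mu\text{ is zero-dimensional}\}.
\]
\end{prop}
\begin{proof}
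By the Stone--Weierstrass theorem, an odd continuous function on $Z_\mu$ is a uniform limit of polynomials in the coordinates, and hence also of their odd parts. The functions $\hat x$, $x\in X_\mu$, form a closed subspace in which those with $x\in V$ are dense. So condition \ref{it:odd} of Proposition~\ref{prop:CK} is equivalent to
\[
\forall p\ \ \forall j\in\Nat\ \ \exists v\in V:\quad Z_\mu\subseteq\{f\setsep|p(f)-f(v)|\le1/j\},
\]
where $p$ runs over the countably many monomials of odd degree. By compactness and scaling, condition \ref{it:unit} is equivalent to
\[
\exists v\in V:\quad Z_\mu\subseteq\{f\setsep|f(v)|\ge1\}.
\]
By Lemma~\ref{lem:lsc}, $\cA$ is $\bPi^0_3$.

Fix a compatible metric on $\Rea^\Nat$ and a countable base $\cW$ closed under finite unions. A compact set $Z$ is zero-dimensional if and only if it has finite partitions into compact sets of arbitrarily small diameter. Such pieces have arbitrarily small neighbourhoods in $\cW$. Hence $Z$ is zero-dimensional if and only if for every $j$ there are $W_1,\ldots,W_m\in\cW$, of diameter less than $1/j$ and with pairwise disjoint closures, such that $Z\subseteq\overline{W_1}\cup\dots\cup\overline{W_m}$. By Lemma~\ref{lem:lsc}, $\cA_0$ is $\bPi^0_3$.
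\end{proof}

The usual estimate for Cantor--Bendixson derivatives (cf.\ \cite{CM82}) requires only lower semicontinuity.

\begin{lemma}\label{lem:derivative}
Let $Y$ and $M$ be Polish spaces. Let $Z_y\subseteq M$, $y\in Y$, be compact sets such that $\{y\setsep Z_y\cap U\ne\emptyset\}$ is open for every open $U\subseteq M$. Then
\[
\{y\setsep|D^\alpha(Z_y)\cap U|\ge k\}\in\bSigma^0_{2\alpha+1}
\]
for all $\alpha<\omega_1$, $k\in\Nat$ and open $U\subseteq M$. If $\alpha\ge1$, then $\{y\setsep D^\alpha(Z_y)\ne\emptyset\}\in\bPi^0_{2\alpha}$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. For open $W\subseteq M$, let $G_0(W):=\{y\setsep Z_y\cap W\ne\emptyset\}$, which is open. For $\alpha\ge1$ let
\[
G_\alpha(W):=\{y\setsep D^\gamma(Z_y)\cap W\text{ is infinite for every }\gamma<\alpha\}.
\]
By induction, this is a countable intersection of sets of classes $\bSigma^0_{2\gamma+1}$ with $2\gamma+1<2\alpha$. So it is $\bPi^0_{2\alpha}$. In both cases,
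\[
D^\alpha(Z_y)\cap W\ne\emptyset\ \Longrightarrow\ y\in G_\alpha(W)\ \Longrightarrow\ D^\alpha(Z_y)\cap\overline W\ne\emptyset.
\]
For $\alpha\ge1$, the second implication holds because the compact sets $D^{\gamma+1}(Z_y)\cap\overline W$, $\gamma<\alpha$, are nonempty and decreasing.

Fix a countable base of $M$. Then $|D^\alpha(Z_y)\cap U|\ge k$ if and only if there are basic sets $W_1,\ldots,W_k$, with pairwise disjoint closures contained in $U$, such that $y\in\bigcap_iG_\alpha(W_i)$. This is a $\bSigma^0_{2\alpha+1}$ condition. Finally, $\{y\setsep D^\alpha(Z_y)\ne\emptyset\}=G_\alpha(M)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lsc}, we may apply Lemma~\ref{lem:derivative} to the sets $Z_\mu$. Put $d(\mu):=|D^\alpha(Z_\mu)|$. On $\cA$, this number is even or infinite. By Corollary~\ref{cor:char}, the isometry class of $\cC(\omega^\alpha)$ is
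\[
\cA\cap\{d\ne0\}\cap\{d\le2\},
\]
which is $\bPi^0_{2\alpha+1}$ because $2\alpha+1\ge3$. The isometry class of $\cC(\omega^\alpha\cdot k)$ is
\[
(\cA\cap\{d\le2k\})\setminus\{d\le2k-1\},
\]
which is $D_2(\bPi^0_{2\alpha+1})$. The isometry class of $\cC(2^\Nat)$ consists of those $\mu\in\cA\cap\cA_0$ for which $|Z_\mu\cap W|\ne1$ for all $W$ in a countable base. For each $W$, the last condition defines the union of a closed set and an open set. So this class is $\bPi^0_3$.
\end{proof}

\section{A family of norms and the lower bound for \texorpdfstring{$\cC(2^\Nat)$}{C(Cantor)}}\label{sec:cantor}

Let $Y$ be a Polish space. A family $(L_y)_{y\in Y}$ of subsets of a countable set $E$ is called \emph{continuous} if $\{y\setsep t\in L_y\}$ is clopen for every $t\in E$.

\begin{prop}\label{prop:norm}
Let $E\subseteq[0,1]$ be countable, and let $(L_y)_{y\in Y}$ be a continuous family of infinite subsets of $E$, each containing $0$ and $1$. Then there is a continuous map $Y\ni y\mapsto\mu_y\in\cB$ such that $X_{\mu_y}\equiv\cC(\overline{L_y})$ for all $y$.
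\end{prop}
\begin{proof}
For $t\in[0,1]$ define $h_t\in\cC([0,1])$ by $h_t(r):=|r-t|$. These functions are linearly independent. Indeed, for $0<t<1$ only $h_t$ fails to be differentiable at $t$, and $h_0,h_1$ are independent.

Fix an enumeration of $E$ without repetitions, and list $L_y$ in the induced order as $t_1(y),t_2(y),\ldots$. Each $t_n(y)$ is determined by the membership in $L_y$ of finitely many points of $E$, so it is locally constant in $y$. Therefore
\[
\mu_y(v):=\Big\|\sum_nv_nh_{t_n(y)}\Big\|_{\cC([0,1])},\qquad v\in c_{00},
\]
defines a continuous map into $\cB$. It remains to show that restriction to $\overline{L_y}$ maps the span of $\{h_t\setsep t\in L_y\}$ isometrically onto a dense subspace of $\cC(\overline{L_y})$.

Let $G\subseteq L_y$ be a finite set containing $0$ and $1$. The continuous functions that are affine between consecutive points of $G$ form a space of dimension $|G|$, so $\{h_t\setsep t\in G\}$ is a basis of it. Each such function attains its norm on $G$. Hence the restriction is isometric.

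Next, let $g$ be a polynomial with Lipschitz constant $c$ on $[0,1]$. Its piecewise affine interpolant $g_G$ with nodes in $G$ is also $c$-Lipschitz, so $|g(r)-g_G(r)|\le2c\dist(r,G)$. For every $\varepsilon>0$ we can take $G$ to be $\varepsilon$-dense in $\overline{L_y}$. As polynomials are dense in $\cC(\overline{L_y})$, the range is dense.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}\ref{it:cantor}]
Let $C\subseteq[0,1]$ be the ternary Cantor set and $I_i:=[2^{-i},2^{1-i}]$. For $i,m\in\Nat$, fix a Cantor set $C_{i,m}\subseteq I_i$ that is $1/m$-dense in $I_i$. Choose pairwise disjoint countable dense sets $E_0\subseteq C$ and $E_{i,m}\subseteq C_{i,m}$, with $0,1\in E_0$. They can be chosen one after another, because nonempty open subsets of a Cantor set are uncountable. The family
\[
L_y:=E_0\cup\bigcup\{E_{i,m}\setsep y(i,m)=1\},\qquad y\in2^{\Nat\times\Nat},
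\]
is continuous. Let $\mu_y$ be given by Proposition~\ref{prop:norm}.

If $y\in P_3$, then for each $\varepsilon>0$ only finitely many sets $C_{i,m}$ with $y(i,m)=1$ meet $[\varepsilon,1]$. Hence $\overline{L_y}=C\cup\bigcup\{C_{i,m}\setsep y(i,m)=1\}$. This set has no isolated point and contains no interval, so it is a Cantor set. If $y\notin P_3$, then some row $y(i,\cdot)$ has infinitely many ones, and $\overline{L_y}\supseteq I_i$. By \ref{F:AK}, $X_{\mu_y}\equiv\cC(2^\Nat)$ if and only if $y\in P_3$. Now \ref{F:P3} finishes the proof.
\end{proof}

\section{Lower bounds for countable compacta}\label{sec:trees}

In this section $Y$ is a zero-dimensional Polish space. Our aim is Corollary~\ref{cor:reduction}, which expresses membership in a Borel subset of $Y$ by the size of a derived set.

\subsection{Two operations on trees}
Identify $2^\Nat$ with the power set of $\Nat$. Let $\Fin\subseteq2^\Nat$ consist of the finite sets, and write $\zero$ for the empty set regarded as a point of $2^\Nat$. A \emph{tree} is a possibly empty set $T\subseteq\Fin$ such that $s\cap[1,j]\in T$ whenever $s\in T$ and $j\ge0$. We write $D^\alpha(T)$ for $D^\alpha(\overline T)$, where the closure is taken in $2^\Nat$.

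For $x\subseteq\Nat$ let $\sigma_nx:=\{m\in\Nat\setsep n+m\in x\}$. Given sets $T_n\subseteq\Fin$, $n\in\Nat$, define their \emph{sum} and their \emph{diagonal intersection} by
\begin{align*}
\bigoplus_nT_n&:=\{\zero\}\cup\{s\in\Fin\setminus\{\zero\}\setsep\sigma_ns\in T_n\text{ for }n=\min s\},\\
\Diag_nT_n&:=\{s\in\Fin\setsep\sigma_ns\in T_n\text{ for every }n\in s\}.
\end{align*}
Both operations, like finite intersections, take trees to trees. They also take continuous families to continuous families, since the membership of a given $s$ depends on finitely many memberships in the sets $T_n$.

\begin{lemma}\label{lem:sum}
Let $T=\bigoplus_nT_n$. Then $D^\alpha(T)\setminus\{\zero\}$ is a disjoint union of copies of the sets $D^\alpha(T_n)$, $n\in\Nat$. Moreover, $\zero\in D^\alpha(T)$ if and only if for every $\gamma<\alpha$ there are infinitely many $n$ with $D^\gamma(T_n)\ne\emptyset$.
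\end{lemma}
\begin{proof}
The clopen sets $U_n:=\{x\setsep\min x=n\}$ partition $2^\Nat\setminus\{\zero\}$ and converge to $\zero$. The map $\sigma_n$ is a homeomorphism of $\overline T\cap U_n$ onto $\overline{T_n}$, which gives the first claim. Consequently, $\zero$ is an accumulation point of $D^\gamma(T)$ exactly when infinitely many $D^\gamma(T_n)$ are nonempty.
\end{proof}

Call a tree $T$ \emph{large} if it has a subset $H$, called a \emph{witness}, such that $\zero\in H$ and, for each $s\in H$, we have $s\cup\{m\}\in H$ for almost all $m$. The tree $\Fin$ is large, and so is the intersection of two large trees. Witnesses are analogues of Hechler trees, and the trees $F_\alpha$ below are a variant of the fine Schreier families.

\begin{lemma}\label{lem:large}
Let $T_n$, $n\in\Nat$, be trees.
\begin{enumerate}[label=(\roman*)]
\item\label{it:large} If almost all $T_n$ are large, then $\Diag_nT_n$ is large.
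\item\label{it:small} If $D^\gamma(T_n)=\emptyset$ for almost all $n$, then $D^{\gamma+1}(\Diag_nT_n)=\emptyset$.
\item\label{it:cut} For every $\alpha<\omega_1$ there is a tree $F_\alpha$ such that $D^\alpha(T\cap F_\alpha)=\{\zero\}$ for all large trees $T$. In particular, $D^\alpha(F_\alpha)=\{\zero\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:large} Let $H_n$ be a witness for $T_n$ if there is one, and $H_n:=\emptyset$ otherwise. Put $H:=\Diag_nH_n$, so that $\zero\in H\subseteq\Diag_nT_n$. Let $s\in H$. For all sufficiently large $m$ we have $\sigma_m(s\cup\{m\})=\zero\in H_m$, and
\[
\sigma_n(s\cup\{m\})=\sigma_ns\cup\{m-n\}\in H_n\quad\text{for each }n\in s.
\]
Thus $s\cup\{m\}\in H$, and $H$ is a witness.

\ref{it:small} Suppose that $D^\gamma(T_n)=\emptyset$ for $n>N$. Let $R$ be the sum of the sequence obtained from $(T_n)$ by replacing $T_1,\ldots,T_N$ with empty trees. By Lemma~\ref{lem:sum}, $D^\gamma(R)\subseteq\{\zero\}$, so $D^{\gamma+1}(R)=\emptyset$. If $s\in\Diag_nT_n$, then $s\setminus[1,N]\in R$. Split the closure of $\Diag_nT_n$ into finitely many clopen pieces according to the value of $x\cap[1,N]$. The map $x\mapsto x\setminus[1,N]$ embeds each piece into $\overline R$, and the claim follows.

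\ref{it:cut} Put $F_0:=\{\zero\}$. For $\alpha\ge1$ put $F_\alpha:=\bigoplus_nF_{\alpha_n}$, where $(\alpha_n)$ lists the ordinals below $\alpha$, each infinitely often. We argue by induction on $\alpha$, the case $\alpha=0$ being clear. Let $T$ be large with witness $H$. Then $T=\bigoplus_nR_n$ for the trees $R_n:=\{\sigma_ns\setsep s\in T,\ \min s=n\}$. For almost all $n$ we have $\{n\}\in H$, and then $\{\sigma_ns\setsep s\in H,\ \min s=n\}$ is a witness for $R_n$. Now
\[
T\cap F_\alpha=\bigoplus_n(R_n\cap F_{\alpha_n}).
\]
By induction, $D^{\alpha_n}(R_n\cap F_{\alpha_n})\subseteq D^{\alpha_n}(F_{\alpha_n})=\{\zero\}$ for all $n$, with equality for almost all $n$. Lemma~\ref{lem:sum} gives $D^\alpha(T\cap F_\alpha)=\{\zero\}$.
\end{proof}

\subsection{Coding Borel sets}
The next lemma spends one derivative on each Borel level. This is twice the optimal rate, but the loss disappears at limit ordinals, which is the only place where we use it.

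\begin{lemma}\label{lem:rough}
Let $\xi<\omega_1$ and $B\in\bSigma^0_\xi(Y)\cup\bPi^0_\xi(Y)$. There is a continuous family of trees $(T_y)_{y\in Y}$ such that $T_y$ is large for $y\in B$, and $D^{\xi+1}(T_y)=\emptyset$ for $y\notin B$.
\end{lemma}
\begin{proof}
For $\xi=0$, let $T_y$ be $\Fin$ on $B$ and empty elsewhere. For $\xi\ge1$, the set $B$ is an increasing union or a decreasing intersection of sets $B_n\in\bSigma^0_{\xi_n}\cup\bPi^0_{\xi_n}$ with $\xi_n<\xi$. Take families $(T_{n,y})_y$ for the sets $B_n$ by induction, and put $T_y:=\Diag_nT_{n,y}$. If $y\in B$, then almost all $T_{n,y}$ are large. If $y\notin B$, then $D^\xi(T_{n,y})=\emptyset$ for almost all $n$. Apply Lemma~\ref{lem:large}\ref{it:large} and \ref{it:small}.
\end{proof}

\begin{prop}\label{prop:count}
The following statements hold for every $\alpha<\omega_1$.
\begin{itemize}[leftmargin=3em]
\item[\textup{(i$_\alpha$)}] For each $B\in\bPi^0_{2\alpha}(Y)$ there is a continuous family of trees $(T_y)$ such that $D^\alpha(T_y)$ is a singleton for $y\in B$ and is empty for $y\notin B$.
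\item[\textup{(ii$_\alpha$)}] For each sequence $(A_i)$ in $\bSigma^0_{2\alpha+1}(Y)$ there is a continuous family of trees $(T_y)$ such that, for all $y$,
\[
|D^\alpha(T_y)|=1+|\{i\setsep y\in A_i\}|\quad\text{and}\quad|D^{\alpha+1}(T_y)|\le1.
\]
\end{itemize}
\end{prop}
\begin{proof}
For (i$_0$), let $T_y$ be $\{\zero\}$ on $B$ and empty elsewhere. The three steps below complete the induction.

\smallskip
\emph{\textup{(i$_\alpha$)} implies \textup{(ii$_\alpha$)}.} By Lemma~\ref{lem:disjoint}, each $A_i$ is a disjoint union of sets $B_{i,j}\in\bPi^0_{2\alpha}$, $j\in\Nat$, some possibly empty. Take the families given by (i$_\alpha$) for all the sets $B_{i,j}$, together with infinitely many copies of the constant family $F_\gamma$ for each $\gamma<\alpha$. Arrange them in one sequence, and let $T_y$ be its sum. By Lemma~\ref{lem:sum}, $D^\alpha(T_y)$ consists of $\zero$ and of one point for each pair $(i,j)$ with $y\in B_{i,j}$. By the same lemma, $D^{\alpha+1}(T_y)\subseteq\{\zero\}$.

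\smallskip
\emph{\textup{(ii$_\alpha$)} implies \textup{(i$_{\alpha+1}$)}.} Write $B\in\bPi^0_{2\alpha+2}$ as the intersection of a decreasing sequence $(A_i)$ in $\bSigma^0_{2\alpha+1}$, and apply (ii$_\alpha$). The compact set $D^\alpha(T_y)$ is infinite exactly when $y\in B$. Hence $D^{\alpha+1}(T_y)$ is a singleton for $y\in B$ and is empty otherwise.

\smallskip
\emph{\textup{(i$_\lambda$)} holds for limit $\lambda$.} Here $2\lambda=\lambda$, so $B=\bigcap_nB_n$ with $B_n\in\bSigma^0_{\xi_n}$ and $\xi_n<\lambda$. Take families $(T_{n,y})_y$ for the sets $B_n$ from Lemma~\ref{lem:rough}, and put
\[
R_y:=\Diag_n\,(T_{1,y}\cap\dots\cap T_{n,y}),\qquad T_y:=R_y\cap F_\lambda.
\]
We apply Lemma~\ref{lem:large}. If $y\in B$, then $R_y$ is large, so $D^\lambda(T_y)=\{\zero\}$. If $y\notin B_m$ for some $m$, then $D^{\xi_m+1}(T_{1,y}\cap\dots\cap T_{n,y})=\emptyset$ for all $n\ge m$. Thus $D^{\xi_m+2}(R_y)=\emptyset$, and so $D^\lambda(T_y)=\emptyset$.
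\end{proof}

\begin{cor}\label{cor:reduction}
Let $1\le\alpha<\omega_1$, $k\in\Nat$ and $A\in\bGamma_{\alpha,k}(Y)$. There is a continuous family of infinite trees $(T_y)_{y\in Y}$ such that $y\in A$ if and only if $|D^\alpha(T_y)|=k$.
\end{cor}
\begin{proof}
We apply (ii$_\alpha$) to a finite list of sets, padded with empty sets. For $k=1$, the list consists of $Y\setminus A$ alone. For $k\ge2$, write $A=B\setminus C$ with $B,C\in\bPi^0_{2\alpha+1}$. List $k-2$ copies of $Y$, one copy of $Y\setminus C$ and two copies of $Y\setminus B$. Then
\[
|D^\alpha(T_y)|=k-1+\chi_{Y\setminus C}(y)+2\chi_{Y\setminus B}(y),
\]
which equals $k$ exactly when $y\in B\setminus C$. In both cases $D^\alpha(T_y)\ne\emptyset$, so $T_y$ is infinite.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}\ref{it:ordinal} and further consequences}\label{sec:proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}\ref{it:ordinal}]
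Let $Y$ be a zero-dimensional Polish space, let $A\in\bGamma_{\alpha,k}(Y)$, and take $(T_y)$ from Corollary~\ref{cor:reduction}. The map $\iota(x):=\sum_{n\in x}3^{-n}$ embeds $2^\Nat$ into $[0,\frac12]$ and sends $\zero$ to $0$. So the sets $L_y:=\iota(T_y)\cup\{1\}$ satisfy the assumptions of Proposition~\ref{prop:norm}. We obtain a continuous map $y\mapsto\mu_y\in\cB$ with $X_{\mu_y}\equiv\cC(\overline{L_y})$.

The space $\overline{L_y}$ is a copy of $\overline{T_y}$ with one isolated point added. As $\alpha\ge1$, it follows that $|D^\alpha(\overline{L_y})|=|D^\alpha(T_y)|$. By \ref{F:AK} and \ref{F:MS},
\[
X_{\mu_y}\equiv\cC(\omega^\alpha\cdot k)\iff|D^\alpha(T_y)|=k\iff y\in A.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The sets in \ref{it:all} and \ref{it:zerodim} are $\cA\cap\cN$ and $\cA\cap\cA_0\cap\cN$, so they are $\bPi^0_3$ by Proposition~\ref{prop:Pi3}. In the reduction of $P_3$ from Section~\ref{sec:cantor}, the space $\overline{L_y}$ is zero-dimensional exactly when $y\in P_3$. By \ref{F:AK}, this gives the hardness in \ref{it:zerodim}.

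By \ref{F:MS}, the set in \ref{it:homeo} is $\{K\in\cK(M)\setsep|D^\alpha(K)|=k\}$. It belongs to $\bGamma_{\alpha,k}$ by Lemma~\ref{lem:derivative}, applied with $Y=\cK(M)$ and $Z_K=K$. For hardness we may assume that $M=2^\Nat$, since $M$ contains a Cantor set. Every tree $T$ satisfies
\[
\{x\cap[1,j]\setsep x\in\overline T\}=\{s\in T\setsep s\subseteq[1,j]\},\qquad j\in\Nat.
\]
For a continuous family of trees, the right-hand side is locally constant for each $j$. Hence $y\mapsto\overline{T_y}$ is continuous in the Vietoris topology, and Corollary~\ref{cor:reduction} provides the required reductions.
\end{proof}

\end{document}
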